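\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\wdt{\widetilde}
\def\wdh{\widehat}

\title[Normal growth of invariant metrics]
{Normal growth of invariant metrics on smooth pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how slowly invariant metrics can grow in the normal direction on
smoothly bounded pseudoconvex domains. The critical exponent is $1$ for the
Kobayashi metric and $0$ for the Carath\'eodory metric. For the Sibony and
Azukawa metrics it is at least $3/4$ but less than $1$, even if the boundary
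is real-algebraic.
\end{abstract}

\maketitle

\section{Behavior of invariant metrics in the normal direction}
\label{behav}

Let $D\Subset\C^n$ be a domain with $\mathcal C^2$-smooth boundary. We write
$C_D$, $S_D$, $A_D$ and $K_D$ for its Carath\'eodory, Sibony, Azukawa and
Kobayashi--Royden metrics (see \cite{JP}). Replacing each indicatrix of $K_D$
by its convex hull, or by its envelope of holomorphy, gives the
Kobayashi--Buseman metric $\wdh K_D$, respectively the metric $\wdt K_D$ of
Dieu, Nikolov and Thomas \cite{DNT}. One has
\begin{equation}\label{order}
C_D\le S_D\le A_D\le\wdt K_D\le K_D,\qquad S_D\le\wdh K_D\le\wdt K_D .
\end{equation}

Put $\LL u(z;X)=\sum u_{z_j\bar z_k}(z)X_j\overline X_k$. Then $S_D(z;X)^2$ is
the supremum of $\LL u(z;X)$ over all $u:D\to[0,1)$ which vanish at $z$, are
$\mathcal C^2$-smooth near $z$ and have plurisubharmonic logarithm. Also,
$A_D(z;X)$ is the supremum of $\limsup_{\zeta\to0}e^{u(z+\zeta X)}/|\zeta|$
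over all negative plurisubharmonic $u$ with $u\le\log|\cdot-z|+O(1)$.

For $z$ near $\partial D$, let $d(z)$ be its distance to $\partial D$, let
$\nu_z$ be a unit complex normal at the nearest boundary point, and let
$X_N=\langle X,\nu_z\rangle$. We say that $\partial D$ is
$\mathcal C^m$-smooth if it is $\mathcal C^{k,\eps}$-smooth with $m=k+\eps$,
$k\ge2$, $0\le\eps\le1$.

The situation is understood near a point where the Levi form has a negative
eigenvalue. By Krantz \cite{Kra}, Forn\ae ss--Lee \cite{FL1} and \cite{DNT},
the length of $\nu_z$ is then comparable to $d(z)^{-\alpha}$, where
$\alpha=0$ for $C_D$, $\alpha=3/4$ for $K_D$, and $\alpha=1/2$ for the other
four metrics.

Much less is known on pseudoconvex domains. All six metrics give
$1/d(z)$ in the strongly pseudoconvex case \cite{Gra} and for finite type in
$\C^2$ \cite{Cat}, but this rate fails in general \cite{FL2}. For
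$\mathcal C^3$-smooth boundaries, Fu \cite{Fu} proved that
$K_D(z;X)\gtrsim|X_N|/d(z)^{2/3}$, and he expected every exponent less than
$1$ to be admissible. The bound with $2/3$ was extended to $S_D$ in
\cite[Proposition 2]{DNT}. For $K_D(z;\nu_z)$, Fu reached the exponent $5/6$,
and Pflug and Zwonek \cite{PZ} reached $7/8$ on smoother domains. Recently
Edigarian \cite{Ed1} showed that $K_D(z;\nu_z)$ is within a logarithmic
factor of $1/d(z)$ on domains of finite type.

Our aim is to show that, on pseudoconvex domains, the six metrics fall into
three different regimes. If $M$ is one of them, let $\alpha(M)$ be the
supremum of all $\alpha$ such that
$$M_D(z;\nu_z)\gtrsim d(z)^{-\alpha}\quad\mbox{near }\partial D$$
for every bounded pseudoconvex domain $D$ with $\mathcal C^\infty$-smooth
boundary, in every dimension. The implied constant may depend on $D$ and
$\alpha$.

\begin{theorem}\label{main}
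We have
$$\alpha(C)=0,\qquad \frac34\le\alpha(S)\le\alpha(A)<1,\qquad
\alpha(\wdh K)=\alpha(\wdt K)=\alpha(K)=1.$$
\end{theorem}

Thus Fu's expectation is correct for smooth boundaries, but its analogue for
the metrics defined by plurisubharmonic or holomorphic functions is false.
Since $|X|\lesssim C_D(z;X)$ and $K_D(z;X)\le|X|/d(z)$, the theorem follows
from \eqref{order} and the next four propositions. The first two are the main
point.

\begin{proposition}\label{azu}
There exist $c>0$, a bounded domain $D\subset\C^3$ with smooth boundary and a
plurisubharmonic polynomial defining function, and points $z_j\to\partial D$
such that
$$S_D(z_j;\nu_{z_j})\le A_D(z_j;\nu_{z_j})\le d(z_j)^{-1+c}.$$
\end{proposition}

This domain is of finite type by \cite{DF2}, so its dimension cannot be
lowered, in view of \cite{Cat}. On it, $A_D$ and $\wdh K_D$ differ by a power
of $d$ in the normal direction, whereas they are comparable near a
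non-semipositive point \cite[Proposition 1]{DNT}.

\begin{proposition}\label{car}
There exist a bounded pseudoconvex domain $D\subset\C^5$ with
$\mathcal C^\infty$-smooth boundary, points $z_j\to\partial D$ and $C>0$ such
that
$$C_D(z_j;X)\le\exp\Big(C\Big(\log\log\frac1{d(z_j)}\Big)^2\Big)|X|,
\quad X\in\C^5.$$
\end{proposition}

So, up to a factor smaller than any power of $1/d$, bounded holomorphic
functions behave at these points as they do near a pseudoconcave point.

\begin{proposition}\label{sib}
If $D\Subset\C^n$ is pseudoconvex with $\mathcal C^m$-smooth boundary,
$3\le m\le4$, then
$$S_D(z;X)\gtrsim\frac{|X_N|}{d(z)^{1-\frac1m}}+|X|
\quad\mbox{near }\partial D.$$
\end{proposition}

By Proposition \ref{azu}, this statement is false for large $m$. For the
Kobayashi metric there is no restriction on $m$.

\begin{proposition}\label{kob}
If $D\Subset\C^n$ is pseudoconvex with $\mathcal C^m$-smooth boundary,
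$m\ge2$, then near $\partial D$

(i) $\displaystyle K_D(z;X)\ge\wdh K_D(z;X)\gtrsim
\frac{|X_N|}{d(z)^{1-\frac1m}}+|X|$;

(ii) $\displaystyle K_D(z;\nu_z)\gtrsim\frac1{d(z)^{1-\frac1{2m+1}}}$.
\end{proposition}

For $m=2,3,4$, part (ii) gives the exponents $4/5$, $6/7$ and $8/9$. As
$4/5>3/4$, it characterizes pseudoconvexity already for $\mathcal C^2$-smooth
boundaries.

\begin{proposition}\label{sharp}
(i) For every $m\ge2$, the exponent in Proposition \ref{kob} (i) cannot be
increased, even for $K_D$ and $n=2$.

(ii) For every $m>8$, the exponent in Proposition \ref{kob} (ii) cannot be
increased for $n=3$.
\end{proposition}

By \eqref{order}, Proposition \ref{sib} is sharp as well. Note also that Fu's
$2/3$ is optimal for $\mathcal C^3$-smooth boundaries.
\smallskip

\noindent{\bf Remark.} We have not determined $\alpha(S)$ and $\alpha(A)$. The
number $c$ given by our proof of Proposition \ref{azu} is very small.

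Proposition \ref{kob} (i) combines a mean value bound along discs with Taylor
approximation, as is done in \cite{Ed1}. The equality $\alpha(K)=1$ can also
be read off from the lemmas of that paper, so we claim little novelty for it.
The gluing in the proof of Proposition \ref{sib} comes from \cite{FL1}, and
the use of a cusp in Section \ref{sharpness} from \cite{FL2,PZ}. That
invariant metrics need not be comparable on real-analytic pseudoconvex domains
is shown in \cite{Ed2}. The closest relatives of Proposition \ref{car} known
to us are the domains without sup-norm estimates for $\bar\partial$
\cite{Sib,Du}. As in \cite{Sib}, we pack a sequence of increasingly bad
configurations into one smooth boundary.

\section{Proof of Proposition \ref{azu}}
\label{proof1}

The example is built from a plurisubharmonic polynomial which is harmonic on
four complex lines forming a square, and whose harmonic conjugate has a
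nonzero period around that square. Let
$$q(x)=\int_0^xt^2(t-1)^2dt,\qquad f(x,y)=x(x-1)y(y-1),$$
$$P(x,y)=|f|^2(1+|x|^2+|y|^2)^2+\Im\big(q(x)\overline{q(y)}\big).$$
The Levi form of $\log(1+|x|^2+|y|^2)$ is at least
$|\xi|^2(1+|x|^2+|y|^2)^{-2}$. Hence the Levi form of the first term of $P$ is
at least $2|f|^2|\xi|^2$. That of the second term has modulus at most
$|q'(x)q'(y)\xi_1\xi_2|=|f|^2|\xi_1\xi_2|$. So $P$ is plurisubharmonic.

For large $R$, let $G_R$ be the component containing $(0,0,-1)$ of
$$\{(x,y,w)\in\C^3:\Re w+P(x,y)<0,\ |x|,|y|,|w|<R\}.$$
Put $e_3=(0,0,1)$.

\begin{proposition}\label{model}
There exist $\kappa\in(0,1)$ and $c_0>0$ such that, for large $R$ and
$\Delta=R^\kappa$,
$$A_{G_R}(-\Delta e_3;e_3)\le\Delta^{-1-c_0}.$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{azu}]
Write $z=(x,y,w)$. Since $P$ has degree at most $6$ in $(x,y)$ and in
$(\bar x,\bar y)$, the function $Q(z)=|w|^{12}P(x/w,y/w)$ is a homogeneous
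real polynomial of degree $12$. It is plurisubharmonic in $(x,y)$ for each
$w$. Therefore
$$\LL Q(z;\xi)\ge-C|z|^{10}|\xi||\xi_3|\ge-C(|z|^{20}|\xi|^2+|\xi_3|^2).$$
So, for a small fixed $\eps>0$, the polynomial
$$\rho(z)=\Re w+|w|^2+|z|^{22}+\eps Q(z)$$
is plurisubharmonic on $\C^3$. It is positive for $|z|\ge1$, and on the unit
ball it is $\mathcal C^1$-close to the defining function of a smooth convex
domain. Thus $D=\{\rho<0\}$ is a bounded domain with smooth boundary.

Let $s\ne0$ tend to $0$ on the circle $\Re s+|s|^2=0$, on which
$|1+2\bar s|=1$. Put $t=\eps|s|^{12}$, $R=|s|^{-1/3}$ and
$$\Lambda(x,y,w)=(sx,sy,s+\omega),\qquad\omega=\frac{t(w-1)}{1+2\bar s}.$$
We have $\Re(s+\omega)+|s+\omega|^2=t(\Re w-1)+|\omega|^2$ and
$\eps Q(sx,sy,s)=tP(x,y)$. On $G_R$ we also have
$|\Lambda|\lesssim|s|^{2/3}$ and $|\omega|\lesssim tR$. Hence each of
$|\omega|^2$, $|\Lambda|^{22}$ and
$$|Q(sx,sy,s+\omega)-Q(sx,sy,s)|\lesssim|s|^{22/3}tR$$
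is $o(t)$. It follows that
$$\rho\circ\Lambda=t\big(\Re w+P-1+o(1)\big)\quad\mbox{uniformly on }G_R,$$
and so $\Lambda(G_R)\subset D$ for small $s$.

The point $z_s=\Lambda(-\Delta e_3)$ lies on the $w$-axis, and
$d(z_s)\asymp t\Delta\asymp|s|^{12-\kappa/3}$. On that axis
$\rho_x=\rho_y=0$. So the normals to the slice of $D$ by the axis are normals
to $\partial D$, and we may take $\nu_{z_s}=e_3$. By Proposition \ref{model},
$$A_D(z_s;\nu_{z_s})\le t^{-1}\Delta^{-1-c_0}\asymp
\frac{|s|^{c_0\kappa/3}}{d(z_s)}.$$
This gives the result with $c=c_0\kappa/36$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Put $a=q(1)=1/30$. The polynomial $P$ vanishes on the lines $x=0$ and $y=0$,
while $P(1,y)=-a\Im q(y)$ and $P(x,1)=a\Im q(x)$. Hence $\Re w+P=-\Delta$ on
each of the four entire curves
\begin{align*}
\gamma_1(\zeta)&=(\zeta,\ 0,\ -\Delta),\\
\gamma_2(\zeta)&=(1,\ \zeta,\ -\Delta-iaq(\zeta)),\\
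\gamma_3(\zeta)&=(1-\zeta,\ 1,\ -\Delta-2ia^2+iaq(1-\zeta)),\\
\gamma_4(\zeta)&=(0,\ 1-\zeta,\ -\Delta-2ia^2).
\end{align*}
Let $p_0=-\Delta e_3$ and $p_j=\gamma_j(1)$. Then $\gamma_j(0)=p_{j-1}$, but
the chain does not close:
$$p_4=p_0+\zeta_0e_3,\qquad\zeta_0=-2ia^2\ne0.$$

Take $\kappa=(162\cdot12^4)^{-1}$, and set $r_0=\Delta^{-162}$ and
$r_j=r_{j-1}^{12}$, so that $r_4=1/R$. For large $R$, the balls $B(p_j,1)$ lie
in $G_R$. Let $u<0$ be plurisubharmonic on $G_R$, with
$u\le\log|\cdot-p_0|+O(1)$, and put $M_j=\sup_{B(p_j,r_j)}u$. By the maximum
principle on $B(p_0,1)$, we have $M_0\le\log r_0$.

We claim that $M_j\le M_{j-1}/3$ for $1\le j\le4$. Write $r=r_{j-1}$, take
$v\in\C^3$ with $|v|<r_j=r^{12}$, and consider the disc $\gamma_j(\zeta)+v$,
$|\zeta|\le1/r$. Its first two coordinates are $O(r^{-1})$. As $\deg P=12$, we
have on this disc
$$\Re w+P\le-\Delta+Cr^{-11}r^{12}<0.$$
Its third coordinate is $O(\Delta+r^{-5})=o(R)$. So the disc lies in $G_R$.
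The part where $|\zeta|\le r^2$ lies in $B(p_{j-1},r)$. The three circles
theorem, with radii $r^2$, $1$ and $1/r$, now gives $u(p_j+v)\le M_{j-1}/3$.
This proves the claim, and it follows that
$$M_4\le\frac{\log r_0}{81}=-2\log\Delta.$$

The function $\phi(\zeta)=u(p_0+\zeta e_3)-\log(|\zeta|/\Delta)$ extends
subharmonically to the disc $|\zeta|<\Delta$, and $\phi\le0$ by the maximum
principle. For $|\zeta-\zeta_0|<1/R$ we have
$$\phi(\zeta)\le-2\log\Delta+\log\Delta+O(1)\le-\tfrac12\log\Delta.$$
Apply the three circles theorem again, with center $\zeta_0$ and radii
$1/(2R)$, $|\zeta_0|$ and $\Delta/2$. We get
$$\phi(0)\le-\frac{\log\Delta}2\cdot\frac{\log\Delta}{\log(\Delta R)}
=-c_0\log\Delta,\qquad c_0=\frac\kappa{2(1+\kappa)}.$$
Hence $\limsup_{\zeta\to0}e^{u(p_0+\zeta e_3)}/|\zeta|=e^{\phi(0)}/\Delta
\le\Delta^{-1-c_0}$.
\end{proof}

\section{Proof of Proposition \ref{car}}
\label{proof2}

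Two elementary facts will be used here and in Section \ref{sharpness}. First,
if $g$ is holomorphic and $|z|\le1$, then
\begin{equation}\label{levi}
\begin{split}
\LL\big((1+|z|^2)|g|^2\big)(z;\xi)&=|dg(\xi)|^2+|g\xi+dg(\xi)z|^2\\
&\ge\tfrac13\big(|dg(\xi)|^2+|g|^2|\xi|^2\big).
\end{split}
\end{equation}
Second, write $w=z_n$, and fix a smooth convex function $\Theta$ on $\C^n$
with $\Theta=0$ for $|z|\le1/4$ and $\Theta>1$ for $|z|=1/2$. Let $\Phi$ be
plurisubharmonic and $\mathcal C^m$-smooth on the ball $|z|\le1/2$. Then, for
a small fixed $\eta>0$,
$$D_\Phi=\{|z|<1/2:\rho:=\Re w+\Theta+\eta\Phi<0\}$$
is a pseudoconvex domain with $\mathcal C^m$-smooth boundary.

We use coordinates $(x,y,w)\in\C\times\C^3\times\C$ and put
$\pi(y)=(y_1y_2y_3)^3$. The upper estimate comes from the following
configuration of discs. The point is that it does not depend on $N$.

\begin{lemma}\label{discs}
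Let $N\ge2$ be an integer and $\eps,\lambda>0$. Suppose that a domain
$G\subset\C^5$ contains the $64$ discs
$$\varphi_\sigma(\zeta)=\big(\zeta,\ \eps\zeta^N\sigma,\
\lambda\pi(\sigma)\zeta^{9N-1}\big),\quad\zeta\in\D,\quad
\sigma\in\{\pm1,\pm i\}^3.$$
Then $C_G(0;X)\le|X_1|+\eps^{-1}(|X_2|+|X_3|+|X_4|)+\lambda^{-1}|X_5|$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{car}]
For a function $b$ of $x$, write $|b|_2=|b|+|\nabla b|+|\nabla^2b|$. Given
smooth functions $b$ and $\phi$ of $x$, let
$$\Psi(x,y)=(1+|x|^2+|y|^2)\sum_{l=1}^3|y_l^4-b(x)^4|^2
+\Re\big(\phi(x)\pi(y)\big).$$
This function is plurisubharmonic wherever $b$ and $\phi$ are holomorphic. If
$b\equiv0$, then by \eqref{levi} the Levi form of the first term is
$\gtrsim|y|^8|\xi|^2$. That of the second term is $O(|\phi|_2|y|^8|\xi|^2)$.
Replacing $0$ by $b$ changes the Levi form by $O(|b|_2|\xi|^2)$. Hence, if
$|b|_2$ and $|\phi|_2$ are small,
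\begin{equation}\label{psi}
\LL\Psi\ge-C_1|b|_2|\xi|^2
\end{equation}
with an absolute constant $C_1$. Also, for any smooth real function $\tau$ of
$x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{tau}
\LL(\tau^2|y|^2)\ge\tfrac12\tau^2|\xi_y|^2-C\mu|\xi_x|^2,\qquad
\mu=\tau^2+|\nabla\tau|^2+|\nabla^2\tau|^2.
\end{equation}

Fix smooth functions $\theta,\chi,\theta_1,\theta_2:[0,\infty)\to[0,1]$ such
that
\begin{itemize}
\item $\theta=1$ on $[0,3]$ and $\theta=0$ on $[4,\infty)$;
\item $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/3,\infty)$;
\item $\theta_1=1$ on $[0,1/3]$ and $\theta_1=0$ on $[1/2,\infty)$;
\item $\theta_2=1$ on $[3,4]$ and $\theta_2=0$ outside $[2,5]$.
\end{itemize}
For $j\ge j_0$, where $j_0$ is large, put
$$N=2^j,\qquad\eps=2^{-j^2},\qquad\zeta=2^{j+3}(x-2^{-j}).$$
The discs $\{|\zeta|\le2\}$ in the $x$-plane are pairwise disjoint. On the
$j$-th one, define
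$$b=\eps\zeta^N\theta(|\zeta|^N),\qquad
\phi=\eps\zeta^{-1}\chi(|\zeta|)\theta(|\zeta|^N),$$
$$\tau=2^{-N/2}\theta_1(|\zeta|)+\eps^{1/4}\theta_2(|\zeta|^N),$$
and let $b=\phi=\tau=0$ outside these discs. On the $j$-th disc, the
derivatives of order $l$ of $b$ and $\phi$ are $O(4^{jl}\eps)$, and those of
$\tau$ are $O(4^{jl}\eps^{1/4})$. So the three functions are
$\mathcal C^\infty$-smooth on $\C$, and \eqref{psi} applies.

Away from $x=0$, the functions $b$ and $\phi$ are holomorphic outside the
rings $1/4\le|\zeta|\le1/3$ and $3\le|\zeta|^N\le4$. On the first ring,
$|b|_2\lesssim16^j3^{-N}$ and $\tau^2=2^{-N}$. On the second,
$|b|_2\lesssim16^j\eps$ and $\tau^2=\eps^{1/2}$. In both cases
$\tau^2\ge2C_1|b|_2$. By \eqref{psi} and \eqref{tau},
$$\LL(\Psi+\tau^2|y|^2)\ge-C_2\mu(x)|\xi_x|^2$$
everywhere on the ball. Let $h$ be the logarithmic potential with
$h_{x\bar x}=C_2\mu$, normalized by $h(0)=0$. It is smooth, and
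$\Phi=\Psi+\tau^2|y|^2+h(x)$ is plurisubharmonic. We take $D=D_\Phi$.

On the $j$-th disc $\{|\zeta|<1\}$ we have $\mu\lesssim16^j2^{-N}$. Let $h_j$
be the potential of the part of $C_2\mu$ carried by this disc. Then
$|h_j|+|\nabla h_j|\lesssim16^j2^{-N}$ there, and $h-h_j=\Re H_j(\zeta)$ with
$H_j\in\OO(\D)$ and $H_j(0)$ real. Since $h$ has bounded gradient,
$|H_j|+|H_j'|\lesssim2^{-j}$ on $\D$.

Put $\delta=2^{-N/2}$, $\lambda=\eta\eps^{10}$ and
$$\Lambda_j(\zeta,y,v)=\big(2^{-j}+2^{-j-3}\zeta,\ y,\
-\delta-\eta H_j(\zeta)-v\big),\quad\zeta\in\D.$$
For large $j$, the discs $\Lambda_j\circ\varphi_\sigma$ lie where $\Theta=0$.
On them $y_l^4=b^4$ and $\eta\phi\pi(y)=\lambda\chi\pi(\sigma)\zeta^{9N-1}$.
Therefore
\begin{align*}
\rho\circ\Lambda_j\circ\varphi_\sigma
&=-\delta+\lambda(\chi-1)\Re\big(\pi(\sigma)\zeta^{9N-1}\big)
+\eta\tau^2|y|^2+\eta h_j\\
&=-\delta+O(16^j2^{-N})=-\delta(1+o(1)).
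\end{align*}
So these discs lie in $D$, and their common center $z_j=\Lambda_j(0)$
satisfies $d(z_j)\asymp\delta$. Apply Lemma \ref{discs} to the component of
$\Lambda_j^{-1}(D)$ containing $0$. Since
$\|\Lambda_j'(0)^{-1}\|\lesssim2^j$, we get
$$C_D(z_j;X)\lesssim2^{10j^2+j}|X|.$$
It remains to note that $\log\log(1/d(z_j))\asymp j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{discs}]
Let $g\in\OO(G,\D)$. All Taylor coefficients of $g\circ\varphi_\sigma$ at $0$
have modulus at most $1$. The coefficient of $\zeta$ is $g_x(0)$. That of
$\zeta^N$ is $\eps\sum_l\sigma_lg_{y_l}(0)$ plus a term independent of
$\sigma$. Averaging it against $\bar\sigma_l$ gives
$|g_{y_l}(0)|\le\eps^{-1}$.

The coefficient of $\zeta^{9N-1}$ is $\lambda\pi(\sigma)g_w(0)$ plus a
polynomial in $\sigma$ of degree at most $8$. A monomial $\sigma^\beta$ has
mean zero against $\overline{\pi(\sigma)}$ unless $\beta_l\equiv3\pmod4$ for
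each $l$, and this forces $|\beta|\ge9$. So averaging against
$\overline{\pi(\sigma)}$ gives $|g_w(0)|\le\lambda^{-1}$.
\end{proof}

\section{Proof of Propositions \ref{sib} and \ref{kob}}
\label{proof3}

In this section $\rho$ is a $\mathcal C^m$-smooth defining function of $D$,
$\delta=d(z)$ is small, and $a$ is the boundary point nearest to $z$. The
constants do not depend on $z$. We write $\partial\rho(b)X=\sum\rho_{z_j}(b)X_j$,
so that $|\partial\rho(a)X|\asymp|X_N|$.

Proposition \ref{sib} rests on an approximate support function. Let
$$g(h)=\sum_{1\le|\beta|\le3}\frac{\partial^\beta\rho(a)}{\beta!}h^\beta,$$
where only holomorphic derivatives are taken.

\begin{lemma}\label{supp}
If $3\le m\le4$ and $|h|$ is small, then
$$\rho(a+h)\ge2\Re g(h)-C|h||g(h)|-C|h|^m.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{sib}]
Let $r=\delta^{1/m}$ and $\tilde g(\zeta)=g(\zeta-a)$. By Lemma \ref{supp},
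$\Re\tilde g\le|\tilde g|/2+C_1\delta$ on $D\cap B(a,r)$. This forces
$|\tilde g-8C_1\delta|>C_1\delta$ there. So
$$F=\frac{C_1\delta}{8C_1\delta-\tilde g}$$
maps $D\cap B(a,r)$ to $\D$. As $|\tilde g(z)|\lesssim\delta$ and
$d\tilde g(z)=\partial\rho(a)+O(\delta)$, we have
$|X_N|/\delta\lesssim|dF(z)X|+|X|$.

Choose $0<\eps<1$ with $(r/2)^\eps\ge1/2$, and put
$$u_0(\zeta)=\frac{r^2|F(\zeta)-F(z)|^2+|\zeta-z|^2}{200},\qquad
u_1(\zeta)=|\zeta-z|^{2+\eps}.$$
Near the sphere $\partial B(a,r)$ we have $r/2\le|\zeta-z|\le2r$, and hence
$u_0\le r^2/25<r^2/8\le u_1$. Let $u=\max(u_0,u_1)$ on $D\cap B(a,r)$, and
$u=u_1$ on the rest of $D$. Then $\log u$ is plurisubharmonic, $u\le C$, and
$u=u_0$ near $z$. Therefore
$$S_D(z;X)\gtrsim r|dF(z)X|+|X|\gtrsim\frac r\delta|X_N|+|X|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{supp}]
Let $b=a+h/2$ and $L=\LL\rho(b;h)$. Comparing Taylor expansions at $a$, we see
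that $L$ reproduces the mixed terms of $\rho$ of degrees $2$ and $3$:
\begin{equation}\label{mid}
\rho(a+h)=2\Re g(h)+L+O(|h|^m).
\end{equation}
Similarly, $\partial\rho(b)h=g(h)+L/2+O(|h|^3)$ and
$|\rho(b)|\lesssim|g(h)|+|h|^2$. Pseudoconvexity at the boundary point nearest
to $b$ gives
$$L\ge-C|h|\big(|\partial\rho(b)h|+|\rho(b)||h|\big)
\ge-C|h|\big(|g(h)|+|L|+|h|^3\big).$$
For small $|h|$ it follows that $L\ge-C(|h||g(h)|+|h|^4)$. Now use
\eqref{mid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kob}]
By Diederich and Forn\ae ss \cite{DF1}, a bounded pseudoconvex domain with
$\mathcal C^2$-smooth boundary carries a plurisubharmonic function comparable
to $-d^\beta$, for some $0<\beta<1$. For a function $v$ on $\D$ and
$0<r\le1/2$, put
$$\|v\|_r=\Big(\frac1{\pi r^2}\int_{|\zeta|<r}|v|^\beta\Big)^{1/\beta}.$$
This is a quasi-norm. By scaling and finite dimensionality, every real
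polynomial $Q$ of degree at most $2m+1$ satisfies
\begin{equation}\label{poly}
r|\nabla Q(0)|\lesssim\|Q\|_r.
\end{equation}

Let $\varphi\in\OO(\D,D)$, $\varphi(0)=z$, and $v=\rho\circ\varphi$. The mean
value inequality for the function of Diederich and Forn\ae ss gives
$\|v\|_r\lesssim\delta$.

Write $m=k+\eps$ and $\rho=T+E$, where $T$ is the Taylor polynomial of degree
$k$ at $z$. Then $|E(z+h)|\lesssim|h|^m$ and
$|\nabla E(z+h)|\lesssim|h|^{m-1}$. By the Cauchy estimates, each derivative
of $T\circ\varphi$ is bounded for $|\zeta|\le1/2$, uniformly in $\varphi$ and
$z$. If $Q$ is its Taylor polynomial of degree $\lceil2m\rceil$ at $0$, then
\begin{equation}\label{split}
Q=v-E\circ\varphi+O(|\zeta|^{2m+1}),\qquad
Q_\zeta(0)=\partial\rho(z)\varphi'(0).
\end{equation}

(i) Since $|E\circ\varphi|\lesssim|\zeta|^m$, we have
$\|Q\|_r\lesssim\delta+r^m$. Taking $r=\delta^{1/m}$ in \eqref{poly} gives
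\begin{equation}\label{first}
|\partial\rho(z)\varphi'(0)|\lesssim\delta^{1-\frac1m}.
\end{equation}
Moreover, $|\varphi'(0)|\lesssim1$ and
$\partial\rho(z)=\partial\rho(a)+O(\delta)$. This proves the estimate for
$K_D$. Its right-hand side is a norm in $X$, so it also holds for $\wdh K_D$.

(ii) Let $\varphi'(0)=\lambda\nu_z$ and $r=\delta^{1/(2m+1)}$. By
\eqref{first}, $|\lambda|\lesssim\delta^{1/2}\le r^2$. So, for $|\zeta|\le r$,
$$|\varphi(\zeta)-z|\lesssim r^2,\qquad
|\varphi(\zeta)-\varphi(-\zeta)|\lesssim r^3.$$
Consequently,
$$|E(\varphi(\zeta))-E(\varphi(-\zeta))|\lesssim r^{2(m-1)}r^3=\delta.$$
By \eqref{split}, the odd polynomial $Q(\zeta)-Q(-\zeta)$ has quasi-norm
$O(\delta)$. Applying \eqref{poly} to it, we get
$|\lambda|\lesssim\delta/r$, as required.
\end{proof}

\section{Sharpness of the estimates for the Kobayashi metric}
\label{sharpness}

Fix smooth functions $\chi$ and $\psi$ on $\C$ as follows. The function $\chi$
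vanishes for $|\zeta|\le1$ and equals $1$ for $|\zeta|\ge2$. The function
$\psi$ is radial and subharmonic, vanishes for $|\zeta|\le1/2$, is harmonic
for $|\zeta|\ge3$, and satisfies $\psi_{\zeta\bar\zeta}\ge1$ for
$1\le|\zeta|\le2$. Let $r_1>0$ be small and $r_j=r_{j-1}^{\,j}$. Below, $M$ is
a large constant, $\mu>m$ is arbitrary, and $D_\Phi$, $\rho$, $\eta$ are as in
Section \ref{proof2}.

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) The function
$$\Phi_r(x)=r^\mu\big(M\psi(x/r)-\chi(x/r)\Re(x/r)\big)$$
is subharmonic and vanishes for $|x|\le r/2$. On the unit disc,
$$\|\Phi_r\|_{\mathcal C^m}\lesssim r^{\mu-m},\qquad
\Phi_r(x)\le-r^{\mu-1}\Re x+Cr^\mu\log(1/r).$$
Let $\Phi=\sum_j\Phi_{r_j}$ and $D=D_\Phi\subset\C^2$. Put
$\lambda_j=r_j^{\mu-1}$ and $\delta_j=\lambda_jr_j\log^2(1/r_j)$, and consider
the disc
$$\zeta\mapsto(\zeta,\ -\delta_j+\eta\lambda_j\zeta),\quad|\zeta|<r_{j-1}/2.$$
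On it the terms $\Phi_{r_l}$ with $l<j$ vanish, and those with $l>j$ add up to
$o(\delta_j)$. So $\rho\le-\delta_j(1+o(1))$, and the disc lies in $D$ for
large $j$.

Since $\Phi$ and $\nabla\Phi$ vanish at $0$, the point $z_j=(0,-\delta_j)$ has
$d(z_j)=\delta_j$ and $\nu_{z_j}=(0,1)$. For $X=(1,\eta\lambda_j)$ we obtain
$$K_D(z_j;X)\le\frac2{r_{j-1}}=\delta_j^{-o(1)},\qquad
|X_N|=\delta_j^{1-\frac1\mu+o(1)}.$$
Thus no exponent larger than $1-1/\mu$ is admissible for $D$. As $\mu>m$ is
arbitrary, (i) follows.
\smallskip

(ii) We work in the ball $|x|^2+|y|^2\le1/4$. Let $g=y^2-x^3$,
$\Phi_0=(1+|x|^2+|y|^2)|g|^2$, $\lambda=r^{2\mu}$, and
$$\Psi_r=-\lambda\chi(x/r^2)\big(1-\chi(y/x)\big)\Re(y/x),\qquad
\Phi_r=\Psi_r+M\lambda r\psi(x/r^2).$$
The function $\Psi_r/\lambda$ is a fixed function of $(x,y)/r^2$, all of whose
derivatives are bounded. So $\|\Phi_r\|_{\mathcal C^m}\lesssim r^{2\mu-2m}$
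and $|\LL\Psi_r|\lesssim\lambda r^{-4}|\xi|^2$.

We claim that $\Phi_r+r^{\mu-8}\Phi_0$ is plurisubharmonic for small $r$.
Where $|g|\ge r^6/2$, \eqref{levi} gives
$r^{\mu-8}\LL\Phi_0\gtrsim r^{\mu+4}|\xi|^2$. This dominates $\LL\Psi_r$,
because $\mu>8$.

The Levi form of $\Psi_r$ is supported where either $r^2\le|x|\le2r^2$, or
$r^2\le|x|\le|y|\le2|x|$. In the latter region $|g|\ge r^4/2$. So it remains
to consider the points where $r^2\le|x|\le2r^2$ and $|g|<r^6/2$. There
$|y|\asymp r^3$, so $\chi(y/x)$ vanishes nearby and
$|\xi_2|\lesssim r^{-3}|dg(\xi)|+r|\xi_1|$. Hence
$$|\LL\Psi_r|\lesssim\lambda\big(r^{-4}|\xi_1||\xi_2|+r^{-3}|\xi_1|^2\big)
\lesssim\lambda r^{-3}|\xi_1|^2+\lambda r^{-11}|dg(\xi)|^2.$$
The first term on the right is dominated by the Levi form of
$M\lambda r\psi(x/r^2)$ if $M$ is large. The second is dominated by
$r^{\mu-8}\LL\Phi_0$, again by \eqref{levi}. This proves the claim.

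As $\sum_jr_j^{\mu-8}\le1$, the function $\Phi=\Phi_0+\sum_j\Phi_{r_j}$ is
plurisubharmonic and $\mathcal C^m$-smooth. Let $D=D_\Phi\subset\C^3$. On the
cusp $(\zeta^2,\zeta^3)$ we have $\Phi_0=0$, and
$$\Phi_r=0\ \mbox{ for }|\zeta|\le r/2,\qquad
\Phi_r\le-\lambda\Re\zeta+C\lambda r\log(1/r).$$
Put $\lambda_j=r_j^{2\mu}$ and $\delta_j=\lambda_jr_j\log^2(1/r_j)$. As in
(i), the disc
$$\zeta\mapsto(\zeta^2,\ \zeta^3,\ -\delta_j+\eta\lambda_j\zeta),
\quad|\zeta|<r_{j-1}/2,$$
lies in $D$ for large $j$. Its center $z_j$ has $d(z_j)=\delta_j$, and its
derivative at $0$ is $\eta\lambda_j\nu_{z_j}$. Therefore
$$K_D(z_j;\nu_{z_j})\le\frac2{\eta\lambda_jr_{j-1}}
=d(z_j)^{-1+\frac1{2\mu+1}+o(1)}.$$
Since $\mu>m$ is arbitrary, (ii) follows.
\end{proof}

\end{document}
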